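# Empirical copulas and exponent measures on function space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dependence within a continuous random function is described by its copula, a probability measure on paths, and the dependence between its extremes by an exponent measure. Both are naturally estimated by the empirical measure of the paths of pointwise ranks. We prove that these estimators are asymptotically normal on every increasing event, with no regularity assumption on the event. Moreover, over an arbitrary class of increasing events, the rank-based empirical process converges weakly if and only if the empirical process with known margins does. The main assumption is a quasi-invariance property, shared by non-degenerate Gaussian, Student and Brown–Resnick processes. We deduce central limit theorems for all monotone risk functionals and for the size distribution of extreme episodes, and we obtain the limit theorem for empirical copulas of functional data asked for by Einmahl and Segers. Two counterexamples show that smoothness of all finite-dimensional margins is not enough.

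## 1. Introduction

Extreme value statistics for continuous random functions rests on the domain of attraction theory of de Haan and Lin (2001), which separates the marginal tails from an exponent measure on the space of paths. De Haan and Lin (2003) constructed consistent estimators of both. For the marginal part, asymptotic normality followed in Einmahl and Lin (2006). For the dependence part, Einmahl and Segers (2021) proved a central limit theorem for rank-based tail copulas, uniformly over all choices of a fixed number $D$ of sites. They left the corresponding question for ordinary empirical copulas open (their Remark 5). Bücher and Pakzad (2025) and Bücher et al. (2026) have since obtained linearizations that hold for very many low-dimensional margins at once.

These theorems concern exceedances at a few sites. The events that lead one to functional data are usually of another kind: the rainfall over a catchment is large (Coles and Tawn, 1996; Ferreira, de Haan and Zhou, 2012), the exceedance region is large (Koch, 2017), or some other risk functional is large (Dombry and Ribatet, 2015). Such events involve the whole path, and their boundaries are not parallel to the coordinate axes. The second feature already makes ranks hard to handle in finite dimension; see Einmahl, de Haan and Piterbarg (2001), Einmahl and Segers (2009), Radulović, Wegkamp and Zhao (2017) and Clémençon et al. (2023).

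What these events have in common is that they are increasing. The aim of this paper is to show that no other property of the event is needed. Under conditions on the process alone, the rank-based estimators of the copula and of the exponent measure are asymptotically normal on *every* increasing event. We also determine exactly when the convergence is uniform: *a class of increasing events satisfies the rank-based functional central limit theorem if and only if it satisfies the one with known margins.* There is no condition on the entropy of the class or on the boundaries of its members. Three consequences are worked out.

- The empirical copula process of functional data converges uniformly over all $D$-tuples of sites. On the other hand, the literal analogue of the theorem of Einmahl and Segers, which would assume only smooth finite-dimensional copulas and a tight marginal process, is false.
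- The rank-based estimator of the extremal coefficient of any monotone homogeneous risk functional is asymptotically normal. So is, uniformly, the estimated distribution of any monotone characteristic of the exceedance region.
- Half-sampling gives valid confidence statements, without estimation of derivatives.

The difficulty is that ranking moves every path by a random, nonlinear amount of the same order as the estimation error. In function space, even a smooth displacement of this type can produce a law that is singular to the original one. We show that it is nevertheless indistinguishable, to first order and on all increasing events simultaneously, from a bounded change of density. Strassen's monotone coupling theorem then converts this statement about measures into one about samples.

Section 2 contains the statement about measures, and Section 3 the main theorem and the examples. Section 4 gives the applications. The proofs are in Sections 5 to 7. Appendices A and B verify the conditions and the examples.

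## 2. Lower sets and pivotal measures

Let $T$ be a compact metric space. The spaces $C(T)\subset\ell^\infty(T)$ carry the supremum norm $\|\cdot\|$ and the pointwise order, and real numbers are identified with constant functions. Let $\xi_1,\xi_2,\ldots$ be i.i.d. in $C(T)$ with continuous marginal distribution functions $F_t$. The processes $U_i(t)=1-F_t(\xi_i(t))$ have continuous paths and uniform margins. For $k=k_n\in(0,n]$ put
$$X_i=\tfrac nk U_i,\qquad \Lambda_n=\tfrac nk\,\mathbb P(X_1\in\cdot\,).$$

Increasing events for $\xi_i$ are decreasing events for $X_i$. We call $A\subset\ell^\infty(T)$ a *lower set* if $x\le x'\in A$ implies $x\in A$, and if $A\cap C(T)$ is Borel. A measure on $C(T)$ is evaluated at $A$ through this intersection. Let $B_L=\{x:\inf_t x(t)\le L\}$, and let $\mathcal L_L$ be the class of all lower sets contained in $B_L$.

We treat two regimes together. Each comes with an interval $I$, a level $M$, a weight function $q$ and a target measure $\Lambda$.

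- *Central regime.* Here $k=n$, $I=(0,1)$, $M=\infty$, and $q(u)=\{u(1-u)\}^\gamma$ for some $\gamma\in[0,1/2)$. The target is the copula $\Lambda=\Lambda_n=\mathbb P(U_1\in\cdot\,)$.
- *Tail regime.* Here $k\to\infty$, $k/n\to0$, $I=(0,\infty)$, $M\in(0,\infty)$ is arbitrary, and $q(u)=1+u$. The target is the exponent measure $\Lambda$ in the following condition.

**Condition 1** (tail regime only). There is a measure $\Lambda$ on $C(T,I)$, with $\Lambda(B_1)<\infty$ and $\Lambda(c\,\cdot)=c\Lambda$ for $c>0$, such that
$$b(s)=\sup_{A\in\mathcal L_1}\big|s^{-1}\mathbb P(U_1\in sA)-\Lambda(A)\big|\to0,\qquad s\downarrow0.$$
Moreover, $\sqrt k\,b(ck/n)\to0$ for every $c>0$.

The first part follows from the usual domain of attraction condition when the spectral functions are strictly positive. Indeed, by Lemma 2 below, $\mathcal L_1$ is a uniformity class in the sense of Billingsley and Topsøe (1967). The second part is a bias condition, and it holds if $k$ grows slowly enough. By scaling, it gives
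$$\sqrt k\sup_{A\in\mathcal L_L}|\Lambda_n(A)-\Lambda(A)|\to0\qquad\text{for all }L<\infty.\tag{1}$$

Next we separate the level of a path from its shape. Fix $t_0\in T$ and let $E_0=\{y\in C(T):y(t_0)=0\}$. A *chart* is a family of increasing bijections $G_t:\mathbb R\to I$ such that $G_t(z)$ and its derivative $g_t(z)>0$ are jointly continuous in $(t,z)$. It defines a homeomorphism $G:C(T)\to C(T,I)$ by $G(z)(t)=G_t(z(t))$. Put
$$v(z)=\max_{t\in T}\frac{q(G_t(z(t)))}{g_t(z(t))}.$$

**Condition 2.** There are a chart $G$, a probability measure $\sigma$ on $E_0$ and a Borel function $p:E_0\times\mathbb R\to(0,\infty)$, continuous in its second argument, such that $\Lambda$ is the image of $p(y,s)\,ds\,\sigma(dy)$ under $(y,s)\mapsto G(y+s)$. Moreover,
$$\kappa=\int m\,d\sigma<\infty,\qquad\text{where }\ m(y)=\sup\{p(y,s)v(y+s):G(y+s)\in B_{2M+3}\}.$$

In the tail regime, Condition 2 is automatic. Take $G_t(z)=e^z$ and $p(y,s)=e^s$, and let $\sigma$ be the law of $\log\{x/x(t_0)\}$ under $\Lambda$ restricted to $\{x(t_0)\le1\}$. Then $m(y)=(2M+4)e^{-\min y}$ and $\kappa=(2M+4)\Lambda(B_1)$. In the central regime, Condition 2 takes over the role of homogeneity.

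**Condition 3.** There is a dense linear subspace $H$ of $E_0$ such that $\sigma(\cdot-e)$ and $\sigma$ have the same null sets for every $e\in H$.

For finite $T$, this says that $\sigma$ has a positive Lebesgue density, which need not be continuous. For Gaussian $\sigma$, it says that $\sigma$ has full support. The condition is preserved under equivalent changes of measure.

For a function $h$ on $T\times I$ and a path $x$, write $h[x]$ for the path $t\mapsto h(t,x(t))$. We also regard $q$ as a function on $T\times I$.

**Theorem 1.** *Assume Conditions 1 to 3. There are unique Borel measures $\Pi_A$ on $T\times I$, $A\in\mathcal L_M$, with $\Pi_A(q)=\int q\,d\Pi_A\le\kappa$, such that for every continuous $h$ with compact support in $T\times I$,*
$$\lim_{\varepsilon\downarrow0}\ \sup_{A\in\mathcal L_M}\left|\frac{\Lambda\{x:x+\varepsilon h[x]\in A\}-\Lambda(A)}{\varepsilon}+\Pi_A(h)\right|=0.\tag{2}$$
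*Moreover, for every such $h$ and every $\eta>0$ there is a bounded Borel function $f$, with $\int f\,d\Lambda=0$ in the central regime, such that*
$$\sup_{A\in\mathcal L_M}\Big|\Pi_A(h)+\int_Af\,d\Lambda\Big|\le\eta.\tag{3}$$

**Remark 1** (Pivotal measures). The measure $\Pi_A$ records the sites and levels at which a path on the boundary of $A$ is decided. For an orthant it consists of point masses, weighted by the partial derivatives of the copula or tail copula. We call it the pivotal measure, since (2) is a formula of the type of Russo (1981). Related measures for topological events of smooth Gaussian fields appear in Beliaev, Muirhead and Rivera (2020). What matters here is that (2) and (3) are uniform over all lower sets.

## 3. Rank-based empirical measures

The observable version of $X_i$ is the rescaled path of descending ranks,
$$\hat X_i(t)=\frac1k\sum_{j=1}^n\mathbf 1\{\xi_j(t)\ge\xi_i(t)\},$$
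and $\Lambda$ is estimated by $\hat\Lambda_n(A)=k^{-1}\sum_{i=1}^n\mathbf 1_A(\hat X_i)$. We compare the rank-based process with the process for known margins:
$$\hat W_n(A)=\sqrt k\{\hat\Lambda_n(A)-\Lambda(A)\},\qquad W_n(A)=\sqrt k\Big\{\frac1k\sum_{i=1}^n\mathbf 1_A(X_i)-\Lambda_n(A)\Big\}.$$
Weak convergence, written $\rightsquigarrow$, is as in van der Vaart and Wellner (1996), cited below as VW. Limits are always required to be tight, and probabilities are outer probabilities where necessary.

Let $W$ be the centered Gaussian process with covariance $\Lambda(A\cap A')-\Lambda(A)\Lambda(A')$ in the central regime and $\Lambda(A\cap A')$ in the tail regime. Its marginal process is $w(t,u)=W(\{x:x(t)\le u\})$. For a fixed $u_0\in(0,1]$, with $u_0=1$ in the central regime, put
$$H_{n,t}(u)=\frac1k\sum_{i=1}^n\mathbf 1\{X_i(t)\le u\},\qquad w_n(t,u)=\sqrt k\{H_{n,t}(u)-u\}\,\mathbf 1\{u\le u_0n/k\}.$$
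Let $\|h\|_q=\sup_{T\times I}|h|/q$, and let $C_q$ be the closure in this norm of the continuous functions with compact support.

**Condition 4.** We have $w_n\rightsquigarrow w$ with respect to $\|\cdot\|_q$, for a version of $w$ with paths in $C_q$.

This is a uniform central limit theorem for the univariate margins, of the kind studied by Einmahl and Lin (2006) and Kuelbs, Kurtz and Zinn (2013). Mild path regularity suffices.

**Proposition 1.** *Condition 4 holds in each of the following cases.*

(a) *Tail regime: Condition 1 holds, and there are $c>0$ and coverings $T=\bigcup_{j\le N_\delta}T_{\delta,j}$, $0<\delta\le1$, with $\int_0^1\sqrt{\log N_\delta}\,d\delta<\infty$ and*
$$\mathbb P\Big(\inf_{T_{\delta,j}}U_1\le u<\sup_{T_{\delta,j}}U_1\Big)\le c\,\delta^2u,\qquad u\le u_0.\tag{4}$$
*Such coverings exist under Condition 4 of Einmahl and Segers (2021).*

(b) *Central regime: $T\subset\mathbb R^r$, the paths of $U_1$ are Hölder continuous of some order with an integrable Hölder constant, and $\underline U=\min_t\min\{U_1(t),1-U_1(t)\}$ satisfies $\mathbb P(\underline U\le u)=O(u^a)$ for some $a>2\gamma$.*

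We can now state the main result.

**Theorem 2.** *Assume Conditions 1 to 4, and put $\Delta_n(A)=\hat W_n(A)-W_n(A)+\Pi_A(w_n)$.*

(a) *For every $\eta>0$, $\ \sup_{A\in\mathcal L_M}\mathbb P(|\Delta_n(A)|>\eta)\to0$. In particular, for every $A\in\mathcal L_M$,*
$$\hat W_n(A)\rightsquigarrow\hat W(A)=W(A)-\int_{T\times I}w\,d\Pi_A.$$

(b) *Let $\mathcal A$ be any subclass of $\mathcal L_M$. Then $\hat W_n$ converges weakly in $\ell^\infty(\mathcal A)$ if and only if $W_n$ does. In that case $\sup_{A\in\mathcal A}|\Delta_n(A)|\to0$ in probability and $\hat W_n\rightsquigarrow\hat W$ in $\ell^\infty(\mathcal A)$.*

(c) *The convergence in* (b) *holds if every countable subclass of $\mathcal A$ is Donsker for the probability measure $\Lambda(\cdot\mid B_M)$. In particular, it holds for every Vapnik–Chervonenkis (VC) class $\mathcal A\subset\mathcal L_M$.*

By Fubini's theorem, $\hat W(A)$ is centered normal with variance $\int\phi_A^2\,d\Lambda$, where
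$$\phi_A(x)=\mathbf 1_A(x)-\int\mathbf 1\{x(t)\le u\}\,\Pi_A(dt,du).\tag{5}$$
In the central regime, both indicators in (5) are to be centered at their means. In either regime the integrand then has $L^2(\Lambda)$-norm at most $q(u)$, so that the variance is finite.

**Remark 2** (Scope). In the tail regime we assume strictly positive spectral functions, which excludes, for instance, extremal-$t$ processes. Theorem 2 also does not contain the theorem of Einmahl and Segers (2021), which treats orthants for some processes that violate Condition 3, such as the Smith model. Example 3 shows that no theorem for all lower sets can cover that model.

The details of the following examples are in Appendix B. In the first two, $T\subset\mathbb R^r$ and $Z$ is a continuous centered Gaussian process with $\mathbb E\{Z(s)-Z(t)\}^2\le C|s-t|^\alpha$ for some $\alpha>0$.

**Example 1** (Brown–Resnick processes). Let $\xi=\max_i\Theta_i/\Gamma_i$, where the $\Gamma_i$ are the points of a unit-rate Poisson process on $(0,\infty)$ and the $\Theta_i$ are independent copies of $\Theta=\exp(Z-\frac12\operatorname{var}Z)$. Suppose that $Z-Z(t_0)$ has full support in $E_0$. This is so if $Z$ has stationary increments and a non-zero spectral density, in particular for the variograms $|s-t|^\alpha$ with $0<\alpha<2$. Then Conditions 1 to 4 hold in the tail regime whenever $k=O(n^c)$ for some $c<2/3$.

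**Example 2** (Gaussian, Student and diffusion copulas). Let $Z$ have unit variance and full support in $C(T)$. The latter holds for every stationary field with a spectral density. Conditions 2 to 4 hold in the central regime, for any $\gamma\in(0,1/2)$, in the following two cases.

(i) The law of $\xi$ has a density $e^J$ with respect to that of $Z$, where $J:C(T)\to\mathbb R$ is Lipschitz.

(ii) $\xi=RZ$, where $\nu/R^2$ is $\chi^2_\nu$ distributed and independent of $Z$, with $\nu>0$ arbitrary.

Case (i) includes $Z$ itself. By the formulas of Girsanov and Itô, it also includes, up to the factor $\sqrt{1+t}$, every unit-volatility diffusion on $[0,1]$ with a standard normal initial value and a bounded drift having two bounded derivatives.

**Example 3** (Condition 3 cannot be dropped). In Example 1 take $T=[0,1]$ and $Z(t)=tN$ with $N$ standard normal. This is the Smith model, with variogram $|s-t|^2$. Conditions 1, 2 and 4 hold, and the tail copulas satisfy the smoothness assumptions of Einmahl and Segers (2021). Yet $\hat W_n(A)$ is not asymptotically normal for the lower set
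$$A=\{x(\tfrac12)\le1\}\cup\{x(0)_+\,x(1)_+\le e^{1/4}\}.$$

**Example 4** (Smooth copulas are not enough). On $T=\{0\}\cup\{1/j:j\ge1\}$ there is a process $U$ with uniform margins and uniformly Lipschitz paths that has the following properties. Condition 4 holds in the central regime, and the copula at any finite set of distinct sites has a continuous density on the closed cube. Yet the bivariate empirical copula process does not converge weakly in $\ell^\infty(T^2\times[0,1]^2)$.

## 4. Copulas, risk functionals and confidence bands

Throughout this section, Conditions 1 to 4 are in force. We begin with the question of Einmahl and Segers. For $\boldsymbol t\in T^D$, let $C_{\boldsymbol t}$ be the distribution function of $(U_1(t_1),\ldots,U_1(t_D))$. Let $\hat C_{n,\boldsymbol t}$ be the empirical distribution function of the vectors $(\hat X_i(t_1),\ldots,\hat X_i(t_D))$ with $k=n$. For ascending ranks, replace $\xi_i$ by $-\xi_i$.

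**Corollary 1.** *In the central regime, for every $D$, the process $\sqrt n\{\hat C_{n,\boldsymbol t}(\boldsymbol u)-C_{\boldsymbol t}(\boldsymbol u)\}$ converges weakly in $\ell^\infty(T^D\times[0,1]^D)$ to a centered Gaussian process. If the $t_j$ are distinct and $\boldsymbol u\in(0,1)^D$, then the partial derivatives $\dot C_{\boldsymbol t,j}(\boldsymbol u)$ exist and the limit equals*
$$W(\{x:x(t_j)\le u_j\text{ for all }j\})-\sum_{j=1}^D\dot C_{\boldsymbol t,j}(\boldsymbol u)\,w(t_j,u_j).$$

In the tail regime, let $\ell$ be a risk functional: a nondecreasing map from the bounded positive functions on $T$ to $[0,\infty)$ with $\ell(cz)=c\ell(z)$ for $c>0$. Its extremal coefficient and the rank-based estimator are
$$\theta_\ell=\lim_{u\to\infty}u\,\mathbb P\{\ell(1/U_1)>u\},\qquad\hat\theta_\ell=\frac1k\sum_{i=1}^n\mathbf 1\{\ell(1/\hat X_i)>1\}.$$
Examples are power means, which give the areal coefficients of Coles and Tawn (1996), spatial quantiles, and maxima of moving averages.

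Further, let $S$ be a nondecreasing function of subsets of $T$ with $S(\varnothing)=0$, such that $S(\{t:x(t)\le1\})$ is Borel in $x\in C(T)$. Examples are the area, the diameter and the length of the longest run.

**Corollary 2.** *In the tail regime, $\sqrt k(\hat\theta_\ell-\theta_\ell)$ is asymptotically centered normal for every risk functional $\ell$. For every $S$ as above, with $A_a=\{x:S(\{t:x(t)\le1\})>a\}$, the process $(\hat W_n(A_a))_{a\ge0}$ converges weakly in $\ell^\infty([0,\infty))$ to $(\hat W(A_a))_{a\ge0}$.*

The limits involve the unknown measures $\Pi_A$. The classical device of half-sampling (see Wu, 1990) avoids estimating them. Let $n$ be even, and let $J_1,\ldots,J_R$ be independent, uniformly chosen subsets of $\{1,\ldots,n\}$ of size $n/2$. Let $\hat\Lambda_n^{(l)}$ be the estimator computed from the observations in $J_l$, with recomputed ranks and with $k/2$ in place of $k$.

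**Corollary 3.** *Suppose that Condition 4 also holds for $(n/2,k/2)$, as it does in both cases of Proposition 1. Let $\mathcal A$ be as in Theorem 2*(c). *For fixed $R$, the processes $\hat W_n$ and $\sqrt k(\hat\Lambda_n^{(l)}-\hat\Lambda_n)$, $l=1,\ldots,R$, converge jointly in $\ell^\infty(\mathcal A)$ to independent copies of $\hat W$.*

## 5. Proofs for the results of Section 2

A *gauge* is a nondecreasing map $\tau:C(T)\to[-\infty,\infty]$ with $\tau(z+c)=\tau(z)+c$ for $c\in\mathbb R$. Since $\tau(z)\le\tau(z')+\|z-z'\|$, a gauge is either identically $\pm\infty$, or finite and 1-Lipschitz. The gauge of a lower set $A$ is
$$\tau_A(z)=\inf\{c\in\mathbb R:G(z-c)\in A\}.$$
This is the threshold map of Gaussian percolation theory (Muirhead, Rivera and Vanneuville, 2023). It satisfies
$$\tau_A(z)<0\ \Longrightarrow\ G(z)\in A\ \Longrightarrow\ \tau_A(z)\le0.\tag{6}$$

In the central regime, let $\mathcal T$ be the set of all gauges. In the tail regime, let it be the set of gauges with $\tau(z)\ge\min z-\log M$. Then $\tau_A\in\mathcal T$ for $A\in\mathcal L_M$. Conversely, every $\tau\in\mathcal T$ is the gauge of
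$$A_\tau=\{x:x\le G(z)\text{ for some }z\text{ with }\tau(z)<0\}\in\mathcal L_M,$$
whose intersection with $C(T)$ is open. Put $d(A,A')=\Lambda(A\triangle A')$.

**Lemma 1.** *Under pointwise convergence, $\mathcal T$ is compact and metrizable. If $A_n,A\in\mathcal L_M$ and $\tau_{A_n}\to\tau_A$, then $d(A_n,A)\to0$. Hence $(\mathcal L_M,d)$ is totally bounded.*

*Proof.* By the Lipschitz property, gauges that converge on a countable dense set converge everywhere. This gives the first claim. By (6), the section $\{s:G(y+s)\in A\}$ is a half-line with right endpoint $-\tau_A(y)$. Since $\Lambda(B_M)<\infty$, the second claim follows by dominated convergence. ∎

For $a>0$, define the boundary strip
$$\partial_aA=\{x\in C(T,I):x-aq[x]\in A,\ x+aq[x]\notin A\}.$$

**Lemma 2.** *Under Condition 2, for $A\in\mathcal L_{M+1}$, $0<a\le1/2$ and $y\in E_0$,*
$$\int\mathbf 1\{G(y+s)\in\partial_aA\}\,p(y,s)\,ds\le4a\,m(y).$$
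*In particular, $\Lambda(\partial_aA)\le4\kappa a$.*

*Proof.* Let $\psi(u)=\int_0^udr/q(r)$. For $u,u'\in I$,
$$|u'-u|\le aq(u)\quad\Longrightarrow\quad|\psi(u')-\psi(u)|\le2a.\tag{7}$$
In the tail regime this follows from $|\log(1\pm a)|\le2a$. In the central regime, concavity of $u(1-u)$ gives $q(u+\lambda(u'-u))\ge(1-\lambda)^\gamma q(u)$ for $\lambda\in[0,1]$, and $\int_0^1(1-\lambda)^{-\gamma}d\lambda\le2$.

Let $s<s'$ be such that $x=G(y+s)$ and $x'=G(y+s')$ both lie in $\partial_aA$. The inequality $x+aq[x]\le x'-aq[x']$ must fail at some $t$, because the right side is in $A$ and the left side is not. Some point of $[x(t),x'(t)]$ is then within $aq(x(t))$ of $x(t)$ and within $aq(x'(t))$ of $x'(t)$. By (7),
$$\int_s^{s'}\frac{dr}{v(y+r)}\le\psi(x'(t))-\psi(x(t))\le4a.$$
Also, $x'-aq[x']\in B_{M+1}$ implies $x'\in B_{2M+3}$, so that $p(y,r)v(y+r)\le m(y)$ for $r\le s'$. Therefore $\int_s^{s'}p(y,r)\,dr\le4am(y)$. ∎

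The next lemma rests on the familiar fact that differentiation is weak-$*$ continuous on Lipschitz functions of one variable.

**Lemma 3.** *Assume Condition 3. For every finite gauge $\tau$ there is a probability kernel $\pi_\tau$ from $E_0$ to $T$ with the following property. Let $\tau_n\to\tau$ be finite gauges and let $0<\varepsilon_n\to0$. Let $f:E_0\to\mathbb R$ and $c:E_0\to C(T)$ be Borel with $\int|f|\,\|c\|\,d\sigma<\infty$. Then*
$$\int f(y)\,\frac{\tau_n(y+\varepsilon_nc(y))-\tau_n(y)}{\varepsilon_n}\,\sigma(dy)\to\int f(y)\int_Tc(y)(t)\,\pi_\tau(y,dt)\,\sigma(dy).$$

*Proof.* For $e\in C(T)$ put $D_{n,e}(y)=\{\tau_n(y+\varepsilon_ne)-\tau_n(y)\}/\varepsilon_n$. Then $|D_{n,e}-D_{n,e'}|\le\|e-e'\|$, and $D_{n,e+a}=D_{n,e}+a$ for $a\in\mathbb R$.

First let $e\in H\setminus\{0\}$. Write $y=y'+re$ with $y'$ in a closed complement of $\mathbb Re$, and let $\sigma'$ be the law of $y'$ under $\sigma$. For a Borel set $N$,
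$$(\sigma'\otimes\mathrm{Leb})(N)=\int\sigma(N-re)\,dr.$$
If this vanishes, then $\sigma(N)=0$ by Condition 3. Thus $\sigma$ has a density with respect to $\sigma'\otimes\mathrm{Leb}$.

For fixed $y'$, the functions $r\mapsto D_{n,e}(y'+re)$ converge in the sense of distributions to the derivative of $r\mapsto\tau(y'+re)$. To see this, move the difference quotient onto the test function. As they are bounded by $\|e\|$, they also converge weak-$*$ in $L^\infty(\mathbb R)$. By dominated convergence in $y'$, $D_{n,e}$ converges weak-$*$ in $L^\infty(\sigma)$ to a limit $D_e$ that depends only on $\tau$ and $e$. Since $H+\mathbb R$ is dense in $C(T)$, the same is true for every $e\in C(T)$.

Apply this once to the constant sequence $\tau$, and once to the gauges $\tau(\cdot+\varepsilon_ne)$, which also converge to $\tau$. Adding the two quotients gives $D_{e+e'}=D_e+D_{e'}$. Moreover, $|D_e|\le\|e\|$ and $D_1=1$. Outside a single null set, these relations hold on a countable dense rational subspace of $C(T)$ containing $1$. The Riesz representation theorem now yields a probability kernel with $D_e(y)=\int e(t)\,\pi_\tau(y,dt)$.

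This proves the lemma when $c$ takes finitely many values and $f$ is bounded. Both integrands are bounded by $|f|\,\|c\|$ and are $|f|$-Lipschitz in $c(y)$. The general case follows by truncation and by approximation with simple functions. ∎

*Proof of Theorem 1.* *Step 1: Definition of $\Pi_A$.* Let $\tau\in\mathcal T$. If $\tau$ is infinite, put $\Pi_\tau=0$. Otherwise put $z_y=y-\tau(y)$ and
$$\Pi_\tau(h)=\int p(y,-\tau(y))\int_T\frac{h(t,G_t(z_y(t)))}{g_t(z_y(t))}\,\pi_\tau(y,dt)\,\sigma(dy).$$
Since $\tau(z_y)=0$, we have $G(z_y)\in B_M$, and so $\Pi_\tau(q)\le\kappa$. Put $\Pi_A=\Pi_{\tau_A}$. Uniqueness will be clear from (2).

*Step 2: Convergence along sequences.* Fix $h$, and let $\Psi_\varepsilon(A)$ be the quotient in (2). Let $\varepsilon_n\to0$, and let $A_n\in\mathcal L_M$ have gauges $\tau_n\to\tau$. We claim that
$$\Psi_{\varepsilon_n}(A_n)\to-\Pi_\tau(h).\tag{8}$$

Put $\beta(z)(t)=h(t,G_t(z(t)))/g_t(z(t))$. Because $h$ has compact support, $\beta:C(T)\to C(T)$ is bounded and continuous, and for small $\varepsilon$,
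$$G(z)+\varepsilon h[G(z)]=G\big(z+\varepsilon\beta(z)+\varepsilon r_\varepsilon(z)\big),\qquad\sup_z\|r_\varepsilon(z)\|\to0.$$
Write $\Psi_{\varepsilon_n}(A_n)=\int K_n\,d\sigma$, where, with $x=G(y+s)$,
$$K_n(y)=\frac1{\varepsilon_n}\int\{\mathbf 1_{A_n}(x+\varepsilon_nh[x])-\mathbf 1_{A_n}(x)\}\,p(y,s)\,ds.$$
By Lemma 2, $|K_n|\le4\|h\|_q\,m$ for large $n$. By (6), the integrand vanishes unless $|s+\tau_n(y)|\le C\varepsilon_n$, where $C=1+\sup\|\beta\|$. For fixed $y$, it also vanishes for $|s|$ large, since then $h[x]=0$. If $\tau$ is infinite, it follows that $K_n(y)=0$ eventually, and (8) holds.

Let $\tau$ be finite and put $c(y)=\beta(z_y)$. For fixed $y$, uniformly over $|s+\tau_n(y)|\le C\varepsilon_n$, we have $p(y,s)\to p(y,-\tau(y))$ and
$$\tau_n\big(G^{-1}(x+\varepsilon_nh[x])\big)=s+\tau_n(y+\varepsilon_nc(y))+o(\varepsilon_n).$$
Hence, by (6),
$$K_n(y)+p(y,-\tau(y))\,\frac{\tau_n(y+\varepsilon_nc(y))-\tau_n(y)}{\varepsilon_n}\to0.$$
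The second term is bounded by $p(y,-\tau(y))\|c(y)\|\le\|h\|_q\,m(y)$. Dominated convergence and Lemma 3 give (8).

*Step 3: Uniformity.* Let $\tau_n\to\tau$. By (8) for constant sequences, we can choose $\varepsilon_n\to0$ such that $\Psi_{\varepsilon_n}(A_{\tau_n})+\Pi_{\tau_n}(h)\to0$. By (8) again, $\Pi_{\tau_n}(h)\to\Pi_\tau(h)$. So $\tau\mapsto\Pi_\tau(h)$ is continuous. If (2) failed along some sequence $(\varepsilon_n,A_n)$, a subsequence with convergent gauges would contradict (8).

*Step 4: Proof of* (3). Fix $\varepsilon$ so small that $x\mapsto x+\varepsilon h[x]$ maps $C(T,I)$ into itself and the supremum in (2) is at most $\eta$. Let $\nu$ be the image of $\Lambda$ under this map, restricted to $B_M$. It is a finite measure. The function $\Xi(\tau)=\Lambda(A_\tau)-\varepsilon\Pi_\tau(h)$ is continuous on $\mathcal T$, and $|\nu(A_\tau)-\Xi(\tau)|\le\varepsilon\eta$. By compactness, there is $\delta>0$ such that $|\Xi(\tau+4\delta)-\Xi(\tau)|\le\varepsilon\eta$ for all $\tau\in\mathcal T$.

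Partition $C(T)$ into countably many Borel sets $P_j$ of diameter at most $\delta$. Choose $z_j\in P_j$, and let $O_j$ be the open ball with center $z_j+2\delta$ and radius $\delta$. The support of $\sigma$ is closed and invariant under $H$, so it is all of $E_0$. As $p>0$, it follows that $0<\Lambda(G(O_j))<\infty$. Define
$$\nu'=\sum_j\nu(G(P_j))\,\Lambda(\,\cdot\mid G(O_j))\ll\Lambda.$$
For $z\in P_j$ and $z'\in O_j$ we have $z\le z'\le z+4\delta$. Therefore $\nu(A_{\tau+4\delta})\le\nu'(A_\tau)\le\nu(A_\tau)$, and so $|\nu'(A_\tau)-\Xi(\tau)|\le2\varepsilon\eta$.

Since $d(A,A_{\tau_A})=0$, the integrable function $f=\varepsilon^{-1}(d\nu'/d\Lambda-1)\mathbf 1_{B_M}$ satisfies (3) with $2\eta$ in place of $\eta$. A truncation of $f$ satisfies it with $3\eta$. In the central regime, taking $A=\ell^\infty(T)$ shows that the mean of this truncation is at most $3\eta$ in absolute value, and we subtract it. As $\eta$ was arbitrary, the proof is complete. ∎

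## 6. Proofs for the results of Section 3

Proposition 1 is proved in Appendix A. For Theorem 2 we use two classical results.

*Monotone coupling* (Strassen, 1965, Theorem 11). Let $P$ and $P'$ be probability measures on a Polish space with a closed partial order, such that $P(A)\le P'(A)+\alpha$ for all decreasing Borel sets $A$. Then there are $Y\sim P$ and $Y'\sim P'$ with $\mathbb P(Y'\le Y)\ge1-\alpha$.

*Variance of a supremum* (Klein and Rio, 2005, Corollary 1.1). Let $Z=\sup_\varphi\sum_i\varphi(Y_i)$, where the $Y_i$ are independent and $\varphi$ ranges over a countable class with $|\varphi|\le1$ and $\mathbb E\varphi(Y_i)=0$. Then
$$\operatorname{var}Z\le\sup_\varphi\sum_i\mathbb E\varphi^2(Y_i)+2\,\mathbb EZ.\tag{9}$$

All constructions take place on Polish probability spaces. Borel maps between these are perfect, so passing to a coupling does not change outer probabilities. From now on $\varepsilon=k^{-1/2}$, and $\|Q\|_{\mathcal L}=\sup_{A\in\mathcal L_M}|Q(A)|$.

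Paths outside $B_M$ belong to no member of $\mathcal L_M$. We identify them all with one isolated point that lies above every path. This gives a Polish space with a closed partial order. An *array* $Y$ consists of i.i.d. elements $Y_{n,1},\ldots,Y_{n,n}$ of this space, for each large $n$, whose *intensity* $Q_n=\frac nk\mathbb P(Y_{n,1}\in\cdot\,)$ satisfies $\|Q_n-\Lambda\|_{\mathcal L}\to0$. Its empirical process is
$$W_n^Y(A)=\sqrt k\Big\{\frac1k\sum_i\mathbf 1_A(Y_{n,i})-Q_n(A)\Big\}.$$
As $\mathcal L_M$ is closed under intersections, Lindeberg's theorem shows that the finite-dimensional distributions of $W_n^Y$ converge to those of $W$. The $X_i$ form an array $X$, with $W_n^X=W_n$. For bounded $f$, with mean zero in the central regime, let $Y^f$ be the array with intensity $(1+\varepsilon f)\Lambda$ on $B_M$.

Given $\mathcal A\subset\mathcal L_M$ and $\delta>0$, choose a finite $\delta$-net in $(\mathcal A,d)$, which is possible by Lemma 1. Let $A^\delta$ be a net point within $\delta$ of $A$, with $A^\delta=A$ on the net. Put
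$$S^\pm_{n,\delta}(Y)=\sup_{A\in\mathcal A}\pm\{W_n^Y(A)-W_n^Y(A^\delta)\}\ge0.$$
Let $\omega(Y)$ be the infimum of all $c>0$ such that $\lim_{\delta\downarrow0}\limsup_n\mathbb P(S^\pm_{n,\delta}(Y)>c)=0$ for both signs. By VW (Theorems 1.5.4 and 1.5.6, Example 1.5.10), three statements are equivalent: $W_n^Y$ converges weakly in $\ell^\infty(\mathcal A)$; it is asymptotically $d$-equicontinuous on $\mathcal A$; and $\omega(Y)=0$.

**Lemma 4.** *Let $Y$ and $Y'$ be arrays with $\limsup_n\sqrt k\,\|Q_n-Q_n'\|_{\mathcal L}\le\eta$. They can be coupled in such a way that*
$$\sup_{A\in\mathcal L_M}\{W_n^Y(A)-W_n^{Y'}(A)\}\le2\eta+o_p(1)$$
*and $W_n^Y(A)-W_n^{Y'}(A)=o_p(1)$ for every fixed $A$. Consequently, $\omega(Y)\le\omega(Y')+2\eta$.*

*Proof.* Put $\alpha_n=\|Q_n-Q'_n\|_{\mathcal L}$. Couple the pairs independently, so that $Y'_{n,i}\le Y_{n,i}$ fails with probability at most $(k/n)\alpha_n$. The number $N_n$ of failures has mean and variance at most $k\alpha_n$, whence $\varepsilon N_n\le\eta+o_p(1)$. For every other index, $\mathbf 1_A(Y_{n,i})\le\mathbf 1_A(Y'_{n,i})$ for all $A$. So $W_n^Y-W_n^{Y'}\le\varepsilon N_n+\sqrt k\alpha_n$. Further,
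$$\operatorname{var}\{W_n^Y(A)-W_n^{Y'}(A)\}\le\tfrac nk\,\mathbb E|\mathbf 1_A(Y'_{n,1})-\mathbf 1_A(Y_{n,1})|\le Q_n'(A)-Q_n(A)+2\alpha_n\to0.$$
It follows that $S^+_{n,\delta}(Y)\le S^+_{n,\delta}(Y')+2\eta+o_p(1)$. The coupling with the roles of $Y$ and $Y'$ exchanged gives the same bound for $S^-_{n,\delta}$. ∎

**Lemma 5.** *If $\mathcal A$ is Donsker for $\Lambda(\cdot\mid B_M)$, then $\omega(Y^0)=0$. If $\omega(Y^0)=0$, then $\omega(Y^f)=0$ for every $f$ as above.*

*Proof.* Let $N$ be the binomial number of points of $Y^0$ in $B_M$. Then
$$W_n^{Y^0}(A)=\sqrt{N/k}\ \mathbb G_N(A)+\Lambda(A\mid B_M)\,\varepsilon\{N-k\Lambda(B_M)\},$$
where, given $N$, $\mathbb G_N$ is the empirical process of a sample of size $N$ from $\Lambda(\cdot\mid B_M)$. The first claim follows by conditioning on $N$.

The $\chi^2$-divergence of the law of $Y^f_{n,1}$ from that of $Y^0_{n,1}$ is $O(1/n)$. So the likelihood ratio of the $n$th rows is bounded in $L^2$. By the Cauchy–Schwarz inequality, an event of probability $\alpha$ under $Y^0$ has probability at most a constant times $\sqrt\alpha$ under $Y^f$. The two centerings differ by $\int_Af\,d\Lambda$, which changes $S^\pm_{n,\delta}$ by at most $\delta\sup|f|$. This gives the second claim. ∎

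*Proof of Theorem 2.* Below, $C$ denotes constants that depend only on $\kappa$. Put
$$V_n(A)=\hat W_n(A)+\Pi_A(w_n),$$
so that $\Delta_n=V_n-W_n$. By (1) and Lemma 4, $\omega(X)=\omega(Y^0)$. Almost surely $X_i\in C(T,I)$. This follows from Condition 2 in the central regime, and from $\mathbb P(U_1\in B_s)=O(s)$ in the tail regime.

Let $\mathcal H$ be the set of continuous functions with compact support in $T\times I$ that are Lipschitz in $u$, uniformly in $t$. It is dense in $C_q$. We extend its members by zero to $T\times\mathbb R$.

*Step 1: Two perturbed arrays.* Fix $h\in\mathcal H$ and $\eta>0$, and put
$$x^\pm=x+\varepsilon h[x]\pm\varepsilon\eta\,q[x].$$
Let $Q_n^\pm$ and $W_n^\pm$ be the intensity and the empirical process of the $X_i^\pm$. We show that
$$\limsup_n\sup_{A\in\mathcal L_M}\big|\sqrt k\{Q_n^\pm(A)-\Lambda(A)\}+\Pi_A(h)\big|\le8\kappa\eta,\tag{10}$$
$$\sup_{A\in\mathcal L_M}\operatorname{var}\{W_n^\pm(A)-W_n(A)\}\to0.\tag{11}$$

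We have $Q_n^\pm(A)=\Lambda_n\{x:x^\pm\in A\}$. In the tail regime, for large $n$, the maps $x\mapsto x^\pm$ are increasing and these sets belong to $\mathcal L_{M+1}$. By (1), we may then replace $\Lambda_n$ by $\Lambda$ at a cost $o(\varepsilon)$. In the central regime $\Lambda_n=\Lambda$.

For large $n$, the maps $u\mapsto u+\varepsilon h(t,u)$ have slope at least $1/2$. Hence $A'=\{x:x+\varepsilon h[x]\in A\}$ belongs to $\mathcal L_{M+1}$, and within $C(T,I)$ the set $\{x:x^\pm\in A\}$ differs from $A'$ only inside $\partial_{2\varepsilon\eta}A'$. Lemma 2 and (2) now give (10).

The variance in (11) is at most $\Lambda_n(\partial_aA)$ with $a=\varepsilon(\|h\|_q+\eta)$. In the tail regime this strip is the difference of two nested members of $\mathcal L_{M+1}$, intersected with $C(T,I)$. So (11) follows from (1) and Lemma 2.

*Step 2: Framing the ranks.* We show that on the event $\{\|w_n-h\|_q<\eta\}$,
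$$W_n^+(A)-C\eta-o_p(1)\le V_n(A)\le W_n^-(A)+C\eta+o_p(1),\qquad A\in\mathcal L_M,\tag{12}$$
with remainder terms that do not depend on $A$. Framing arguments for ranks go back at least to Einmahl, de Haan and Piterbarg (2001).

Whether or not there are ties, $H_{n,t}(X_i(t)-)\le\hat X_i(t)\le H_{n,t}(X_i(t))$. Since $h$ and $q$ are continuous, on the event considered we have $X_i^-\le\hat X_i\le X_i^+$ whenever $\sup X_i\le u_0n/k$. For such $i$,
$$\mathbf 1_A(X_i^+)\le\mathbf 1_A(\hat X_i)\le\mathbf 1_A(X_i^-),\qquad A\in\mathcal L_M.\tag{13}$$
In the central regime this covers all indices.

In the tail regime, (13) also holds for large $n$ if $X_i\notin B_{M+1}$. Indeed, then $\hat X_i(t)\ge H_{n,t}(M+1)\ge M+\frac12$ and $X_i^\pm\ge M+\frac12$, so all three indicators vanish. To count the remaining indices, put $B_{L,L'}=\{x\in B_L:\sup x>L'\}$, a difference of two nested members of $\mathcal L_L$. By homogeneity and two applications of (1),
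$$\Lambda_n(B_{M+1,\,u_0n/k})=u_0\,\Lambda(B_{(M+1)/u_0,\,n/k})+o(\varepsilon)=u_0\,\Lambda_n(B_{(M+1)/u_0,\,n/k})+o(\varepsilon).$$
The last set has $\Lambda_n$-measure zero, because $X_1\le n/k$. So the number of remaining indices is $o_p(\sqrt k)$.

Now sum (13) over $i$, and use (10) and $|\Pi_A(w_n-h)|\le\kappa\eta$. This gives (12).

*Step 3: Proof of* (a). By Condition 4 and the portmanteau theorem, for every $\eta>0$ there are $h_1,\ldots,h_J\in\mathcal H$ with
$$\limsup_n\mathbb P\Big(\min_{j\le J}\|w_n-h_j\|_q\ge\eta\Big)\le\eta.\tag{14}$$
Apply (11) and (12) to each $h_j$. This yields $\limsup_n\sup_A\mathbb P(|\Delta_n(A)|>C\eta)\le\eta$, which proves the first statement. By Lindeberg's theorem and Condition 4, $(W_n(A),w_n)\rightsquigarrow(W(A),w)$. The second statement follows, because $|\Pi_A(h)|\le\kappa\|h\|_q$ for all Borel $h$.

*Step 4: From known margins to ranks.* Suppose that $W_n$ converges in $\ell^\infty(\mathcal A)$, so that $\omega(X)=\omega(Y^0)=0$. Given $h\in\mathcal H$ and $\eta>0$, take $f$ from (3). By (10),
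$$\limsup_n\sqrt k\,\|Q_n^\pm-(1+\varepsilon f)\Lambda\|_{\mathcal L}\le(8\kappa+1)\eta.$$
Lemma 5 gives $\omega(Y^f)=0$, and Lemma 4 then gives $\omega(X^\pm)\le C\eta$. By (11), $W_n^\pm-W_n=o_p(1)$ on each finite net. Together with $\omega(X)=0$, this yields
$$\mathbb P\Big(\sup_{A\in\mathcal A}|W_n^\pm(A)-W_n(A)|>C\eta\Big)\to0.\tag{15}$$
By (12), (14) and (15), $\sup_{\mathcal A}|\Delta_n|\to0$ in probability. The pair $(W_n,w_n)$ converges weakly, since both components are asymptotically tight and the joint finite-dimensional distributions converge. The continuous mapping theorem gives $\hat W_n\rightsquigarrow\hat W$.

*Step 5: Countable subclasses, and proof of* (c). By Lemma 1, there is a countable $\mathcal A_0\subset\mathcal A$ whose gauges are dense among those of $\mathcal A$. We show that convergence of $W_n$ on $\mathcal A_0$ implies convergence on $\mathcal A$.

Take $h=0$. Then $X_i^\pm-X_i$ is bounded away from zero. By (6) and Lemma 1, for every $A\in\mathcal A$ there is an $A'\in\mathcal A_0$, depending on the sample, with $d(A,A')\le1/k$ and
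$$\mathbf 1_{A'}(X_i^+)\le\mathbf 1_A(X_i)\le\mathbf 1_{A'}(X_i^-),\qquad i=1,\ldots,n.$$
Use (10), and (15) for the class $\mathcal A_0$. With probability tending to one, we obtain $|W_n(A)-W_n(A')|\le C\eta$ for all such pairs. Since $\eta$ is arbitrary, asymptotic $d$-equicontinuity passes from $\mathcal A_0$ to $\mathcal A$.

Part (c) now follows from Lemma 5 and Step 4. Countable VC classes are Donsker by VW (Theorems 2.5.2 and 2.6.4).

*Step 6: From ranks to known margins.* Suppose that $\hat W_n$ converges in $\ell^\infty(\mathcal A)$. By Step 5, we may assume that $\mathcal A$ is countable. The argument is a one-sided variant of the small ball criterion of Ledoux and Talagrand (1991, Section 10.3).

The pair $(V_n,w_n)$ is asymptotically tight. By (a), it converges weakly to a tight centered Gaussian element, and such an element charges every open ball around the origin. So for each $\eta>0$ there is $c>0$ such that the event
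$$\Omega_n=\Big\{\sup_{A\in\mathcal A}|V_n(A)|<\eta,\ \|w_n\|_q<\eta\Big\}$$
has inner probability at least $2c$ for large $n$.

Take $h=0$. Using (10) and Lemma 4, construct $Y^0$ on an extension of the probability space so that $W_n^{Y^0}\le W_n^++C\eta+o_p(1)$ uniformly. On $\Omega_n$, (12) then gives $\sup_{\mathcal A}W_n^{Y^0}\le C\eta+o_p(1)$. At each of the finitely many net points, $W_n^{Y^0}=V_n+o_p(1)$, by Lemma 4, (11) and (a). Writing $S_n=S^+_{n,\delta}(Y^0)$, we conclude that $\mathbb P(S_n\le C\eta)\ge c$ for large $n$. The constant $c$ does not depend on $\delta$.

By (9), $\operatorname{var}S_n\le\delta+4\varepsilon\,\mathbb ES_n$. Chebyshev's inequality therefore gives
$$c\,(\mathbb ES_n-C\eta)_+^2\le\delta+4\varepsilon\,\mathbb ES_n,$$
so that $\limsup_n\mathbb ES_n\le C\eta+\sqrt{\delta/c}$. Let $\delta\downarrow0$ and then $\eta\downarrow0$. It follows that $\lim_{\delta\downarrow0}\limsup_n\mathbb ES^+_{n,\delta}(Y^0)=0$.

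The same argument applies to $S^-_{n,\delta}(Y^0)$, with a coupling for which $W_n^-\le W_n^{Y^0}+C\eta+o_p(1)$. Hence $\omega(X)=\omega(Y^0)=0$. ∎

## 7. Proofs for the results of Section 4

*Proof of Corollary 1.* By Condition 4, the sets $\{x(t)\le u\}$ form a Donsker class. So do their $D$-fold intersections $A_{\boldsymbol t,\boldsymbol u}$ (VW, Example 2.10.8), and Theorem 2(b) applies.

Let the $t_j$ be distinct and $\boldsymbol u\in(0,1)^D$. If $h\in\mathcal H$ equals $c_j$ near $(t_j,u_j)$ for each $j$, then $\{x:x+\lambda h[x]\in A_{\boldsymbol t,\boldsymbol u}\}=A_{\boldsymbol t,\boldsymbol u-\lambda\boldsymbol c}$ for small $\lambda$. By (2), the directional derivatives of $C_{\boldsymbol t}$ at $\boldsymbol u$ exist and are linear in $\boldsymbol c$, and $\Pi_{A_{\boldsymbol t,\boldsymbol u}}(h)=\sum_j\dot C_{\boldsymbol t,j}(\boldsymbol u)h(t_j,u_j)$. Such functions $h$ are dense in $C_q$. ∎

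*Proof of Corollary 2.* By monotonicity and homogeneity, $\ell$ is continuous on $C(T,I)$ and $\ell(1/x)\le\ell(1)/\inf x$. So $B_0\cup\{x:\inf x>0,\ \ell(1/x)>1\}$ belongs to $\mathcal L_M$ for $M\ge\ell(1)$, and Theorem 2(a) applies. The sets $A_a$ belong to $\mathcal L_1$ and are nested. They form a VC class, and Theorem 2(c) applies. ∎

*Proof of Corollary 3.* Write $(W_n,w_n)=\varepsilon\sum_i\zeta_{n,i}$ with i.i.d. centered terms, and let $s_{il}=2\cdot\mathbf 1\{i\in J_l\}-1$. The ratio $n/k$ is the same for the sample and its halves. Applying Theorem 2 to both, we find that $\sqrt k(\hat\Lambda_n^{(l)}-\hat\Lambda_n)$ is, up to $o_p(1)$, the image of $\varepsilon\sum_is_{il}\zeta_{n,i}$ under the map $(W,w)\mapsto W-\Pi_\cdot(w)$. These signed sums are asymptotically tight. Moreover, $\sum_is_{il}=0$, and $n^{-1}\sum_is_{il}s_{il'}\to0$ in probability for $l\ne l'$. Lindeberg's theorem, conditionally on the signs, identifies the joint limit. ∎

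## Appendix A: The marginal empirical processes

*Proof of Proposition 1.* (a) Fix $u\le u_0$, and cut $[0,u]$ into $\lceil\delta^{-2}\rceil$ intervals $[u',u'']$ of length at most $\delta^2u$. The brackets
$$\Big[\mathbf 1\Big\{\sup_{T_{\delta,j}}U_1\le u'\Big\},\ \mathbf 1\Big\{\inf_{T_{\delta,j}}U_1\le u''\Big\}\Big]$$
cover the functions $\mathbf 1\{U_1(t)\le r\}$ with $t\in T$ and $r\le u$. By (4), each has squared $L^2$-size at most $(2c+1)\delta^2u$. By (4) with $\delta=1$, the envelope has second moment between $u$ and $N_1(1+c)u$.

Take $u=Lk/n$. Theorem 2.11.9 of VW gives $w_n\rightsquigarrow w$ in $\ell^\infty(T\times[0,L])$ for each $L$. The limit is continuous for its standard deviation semimetric. As $\Lambda$ lives on continuous paths and has Lebesgue margins, $w$ is continuous on $T\times[0,L]$, and $w(t,0)=0$.

Theorem 2.14.2 of VW gives $\mathbb E\sup_{T\times[0,L]}|w_n|\le C\sqrt L$, with $C$ independent of $n$ and $L$. Summing over dyadic ranges, we obtain $\mathbb E\sup_{T\times[L,\infty)}|w_n|/q=O(L^{-1/2})$ uniformly in $n$. The same bound holds for $w$ by Fatou's lemma. Condition 4 follows.

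Condition 4 of Einmahl and Segers (2021) provides, for small $\delta$, coverings with the required entropy integral and with $\mathbb P(\sup U_1>\lambda u\mid\inf U_1\le u)\le c_2\delta^2$. Here $\lambda=e^{c_1\delta^2}$ and the extrema are over $T_{\delta,j}$. Their Lemma 1 gives $\mathbb P(\inf_TU_1\le u)=O(u)$. For any $t\in T_{\delta,j}$, the event in (4) is contained in
$$\{\inf U_1\le u,\ \sup U_1>\lambda u\}\cup\{\inf U_1\le u/\lambda,\ \sup U_1>u\}\cup\{u/\lambda<U_1(t)\le\lambda u\},$$
which has probability $O(\delta^2u)$.

(b) Put $f_{t,u}=(\mathbf 1\{U_1(t)\le u\}-u)/q(u)$. If $\min(u,1-u)\le\delta$, then
$$|f_{t,u}|\le2\delta^{1-\gamma}+2\,\underline U^{-\gamma}\mathbf 1\{\underline U\le\delta\},$$
and the right side has $L^2$-norm $O(\delta^{a/2-\gamma})$. So one bracket covers all these functions.

Let $K$ be the Hölder constant and $\alpha$ the order. If $|t'-t|\le\lambda^{2/\alpha}$ and $|u'-u|\le\lambda$, then $\mathbf 1\{U_1(t')\le u'\}=\mathbf 1\{U_1(t)\le u\}$ outside the event $\{K>1/\lambda\}\cup\{|U_1(t)-u|\le2\lambda\}$. This event has probability $O(\lambda)$. Taking $\delta$ and $\lambda$ to be suitable powers of the bracket size, we find that the bracketing numbers grow polynomially. The class is therefore Donsker (VW, Theorem 2.5.6). Finally, $(t,u)\mapsto f_{t,u}$ is continuous in $L^2$ and tends to zero at the ends of $I$, so the limit has paths in $C_q$. ∎

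## Appendix B: Details for the examples

We use the following facts on Gaussian measures (Bogachev, 1998). A centered Gaussian measure is quasi-invariant under its Cameron–Martin space, and the closure of that space is its support. The Hölder constant of $Z$ of order $\alpha/3$ has moments of all orders. If $Z$ has unit variance, then $\mathbb E\exp(c\|Z\|^2)<\infty$ for $c<1/2$.

By the Hahn–Banach theorem, $Z$ has full support if $\operatorname{var}\int Z\,d\mu>0$ for every non-zero signed measure $\mu$ on $T$. For full support of $Z-Z(t_0)$ in $E_0$, it suffices to consider $\mu(T)=0$. A non-zero spectral density guarantees this, since the Fourier transform of $\mu$ is analytic and so vanishes only on a Lebesgue null set.

### B.1. Example 1

Let $\Lambda=\mathbb E\int_0^\infty\mathbf 1\{r/\Theta\in\cdot\}\,dr$. Then $\sigma$ is the law of $\log\{\Theta(t_0)/\Theta\}$ under $\Theta(t_0)\,d\mathbb P$. It is equivalent to a Gaussian measure with full support, so Condition 3 holds.

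We have $U=1-e^{-1/\xi}$, and $1/(s\xi)$ is the pointwise minimum of a Poisson process with intensity $s\Lambda$. Let $A\in\mathcal L_1$, $L\ge2$ and $sL\le1/2$, and put $K=\{x\in B_2:\max x\le L\}$. If $U/s\in A$, the Poisson process has a point in $B_2$. If it has exactly one point $x$ in $B_L$, and $x\in K$, then $(1-sL)x\le U/s\le x$. Therefore
$$\Lambda(A\cap K)\,e^{-s\Lambda(B_L)}\le s^{-1}\mathbb P(U\in sA)\le\frac{\Lambda(A)}{1-sL}+\Lambda(B_2\setminus K)+s\Lambda(B_2)\Lambda(B_L).$$
Here $\Lambda(B_L)=L\,\mathbb E\max\Theta$, and $\Lambda(B_2\setminus K)=\mathbb E(2\max\Theta-L\min\Theta)_+$ decays faster than any power of $L$. So $b(s)=O(s^a)$ for every $a<1$, which gives Condition 1.

Let $T'\subset T$ be closed. The event $\{\inf_{T'}U\le u<\sup_{T'}U\}$ requires that one of the functions $\Gamma_i/\Theta_i$ takes values on both sides of $u'=-\log(1-u)$ on $T'$. For $u\le1/2$, its probability is thus at most
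$$u'\,\mathbb E\big(\max_{T'}\Theta-\min_{T'}\Theta\big)\le Cu\operatorname{diam}(T')^{\alpha/3}.$$
So (4) holds with $N_\delta$ polynomial in $1/\delta$.

### B.2. Example 2

Both families are invariant under a change of sign, so we may work with $U(t)=F_t(\xi(t))$. Choose $e>0$ of unit norm in the Cameron–Martin space of $Z$. Then $Z=Z'+Ne$, with $N$ standard normal and independent of $Z'$. In case (i), put $R=1$, take $\xi=Z$, and compute under the tilted measure $e^{J(Z)}d\mathbb P$. Use the chart $G_t(z)=F_t(e(t)z)$. Then $G^{-1}(U)=\xi/e=Y+S$, where $S=\xi(t_0)/e(t_0)$ and $Y\in E_0$ is a function of $(R,Z')$.

Without the tilt, and given $R$, the law of $Y$ is Gaussian with a dense Cameron–Martin space that does not depend on $R$. This gives Condition 3.

In case (i), let $\rho$ be the correlation function of $Z$ and $\varphi$ the standard normal density. The density of $F_t$ is
$$\varphi(z)\,\mathbb E\exp J\big(Z+\{z-Z(t)\}\rho(t,\cdot)\big)=\exp\{-z^2/2+O(1+|z|)\},$$
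uniformly in $t$, with the expectation under the Gaussian law. It is jointly continuous. Hence $v(\xi/e)\le\tilde v$, where
$$\tilde v=C\exp\{(1-\gamma/2)\|\xi\|^2/2\}\ \text{ in case (i)},\qquad\tilde v=C(1+\|\xi\|)^{1+\nu(1-\gamma)}\ \text{ in case (ii)}.$$

Given $(R,Z')$, the variable $S$ has a positive, locally Lipschitz density $\tilde p$ with $|\partial_s\log\tilde p|\le(|N|+C)/R$. As a function of $s$, the product $\tilde p\tilde v$ is almost surely integrable. Its supremum is therefore at most its total variation, and
$$\mathbb E\sup_s\tilde p\tilde v\le\mathbb E\big[|\partial_s\tilde v|+\tilde v\,(|N|+C)/R\big]<\infty.$$
In case (ii), finiteness uses $\mathbb E[R^{-1}+R^{\nu(1-\gamma)}]<\infty$. Since $\tilde v$ is bounded below, dominated convergence shows that $p(Y,s)=\mathbb E[\tilde p(s)\mid Y]$ is continuous in $s$. Condition 2 follows.

The Hölder constant $K$ of $\xi$, of order $\alpha/3$, has a finite moment of some order $\lambda\in(0,1]$. The marginal densities are uniformly bounded, so Markov's inequality gives $\sup_z|F_s(z)-F_t(z)|\le C|s-t|^{\lambda\alpha/6}$. Hence $|U(s)-U(t)|\le C(1+K^\lambda)|s-t|^{\lambda\alpha/6}$. The form of the marginal tails gives $\mathbb E\,\underline U^{-a}<\infty$ for every $a<1$. Proposition 1(b) yields Condition 4.

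### B.3. Example 3

The verification of Conditions 1 and 4 in B.1 did not use full support. Write $A=A_1\cup A_2$ for the two sets in the example. Under $\Lambda$ we have $x(t)=r\exp(t^2/2-tN)$, so that $x(0)x(1)=e^{1/4}x(\frac12)^2$. Hence $\Lambda(A)=\Lambda(A_1)=\Lambda(A_2)=1$. Since $\hat\Lambda_n(A_1)=\lfloor k\rfloor/k$ almost surely,
$$\hat W_n(A)\ge\max\{-k^{-1/2},\hat W_n(A_2)\}.$$

The restriction of the process to $\{0,1\}$ satisfies all conditions of Theorem 2, and its exponent measure is equivalent to Lebesgue measure on $(0,\infty)^2$. So $\hat W_n(A_2)$ is asymptotically normal. By (5) its limiting variance is positive, because $\mathbf 1_{A_2}$ is not almost everywhere the sum of a function of $x(0)$ and a function of $x(1)$. Any weak limit of $\hat W_n(A)$ is therefore nonnegative and unbounded, and so is not normal.

### B.4. Example 4

Let $\varphi_{j,l}(u)=(1-|2^ju-l|)_+$ and
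$$c_j(u,u')=\sum_{l=0}^{2^j}\frac{\varphi_{j,l}(u)\,\varphi_{j,l}(u')}{\int_0^1\varphi_{j,l}}.$$
This is a continuous copula density. Let $U(0)$ be uniform. Given $U(0)$, let the $U(1/j)$ be independent with densities $c_j(U(0),\cdot)$. All copulas at distinct sites have continuous densities. Since $|U(1/j)-U(0)|\le2^{1-j}$, the paths are uniformly Lipschitz and $\mathbb P(\underline U\le u)=O(u\log(1/u))$. So Proposition 1(b) applies.

For $j\ge3$ and $u\in[\frac14,\frac34]$, direct integration gives
$$\mathbb P\{U(0)\le u<U(1/j)\}=2^{-j}\chi(2^ju),$$
where $\chi$ has period one and
$$\chi(a)=\tfrac{a^2}2\big(1-\tfrac{a^2}2\big)+\tfrac{(1-a)^2}2\big(1-\tfrac{(1-a)^2}2\big),\qquad0\le a\le1.$$
This function is continuous and not constant: $\chi(0)=\frac14$ and $\chi(\frac12)=\frac7{32}$.

Take $n=4^j$ and $A_j=\{x(0)\le\frac12,\ x(1/j)\le\frac12\}$. Let $\hat u$ and $\hat u'$ be the $(n/2)$th order statistics of the $U_i$ at the sites $0$ and $1/j$. By Condition 4, both $\sqrt n(\hat u-\frac12)$ and $\sqrt n(\hat u'-\frac12)$ equal $-w_n(0,\frac12)+o_p(1)$. The sets $\{x(0)\le u,\ x(t)>u'\}$ form a Donsker class, and the probability of the one with $(t,u,u')=(1/j,\hat u,\hat u')$ tends to zero. Hence
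$$\tfrac12-\hat\Lambda_n(A_j)=\frac1n\sum_i\mathbf 1\{U_i(0)\le\hat u,\ U_i(1/j)>\hat u'\}=2^{-j}\chi(2^j\hat u)+o_p(n^{-1/2}).$$
It follows that $\hat W_{4^j}(A_j)\rightsquigarrow\chi(0)-\chi(N/2)$, with $N$ standard normal. This limit is bounded and non-degenerate.

Suppose that the bivariate empirical copula process converged to a tight limit. That limit would be Gaussian, by Segers (2012, Proposition 3.1). By total boundedness and asymptotic equicontinuity (VW, Example 1.5.10), a subsequence of $\hat W_{4^j}(A_j)$ would then have a normal limit, which is a contradiction.

## References

Beliaev, D., Muirhead, S. and Rivera, A. (2020). A covariance formula for topological events of smooth Gaussian fields. *Ann. Probab.* **48**.

Billingsley, P. and Topsøe, F. (1967). Uniformity in weak convergence. *Z. Wahrsch. Verw. Gebiete* **7**.

Bogachev, V. I. (1998). *Gaussian Measures.* American Mathematical Society.

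Bücher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.

Bücher, A. and Pakzad, C. (2025). The empirical copula process in high dimensions: Stute's representation and applications. *Ann. Statist.* **53**.

Clémençon, S., Jalalzai, H., Lhaut, S., Sabourin, A. and Segers, J. (2023). Concentration bounds for the empirical angular measure with statistical learning applications. *Bernoulli* **29**.

Coles, S. G. and Tawn, J. A. (1996). Modelling extremes of the areal rainfall process. *J. Roy. Statist. Soc. Ser. B* **58**.

de Haan, L. and Lin, T. (2001). On convergence toward an extreme value distribution in $C[0,1]$. *Ann. Probab.* **29**.

de Haan, L. and Lin, T. (2003). Weak consistency of extreme value estimators in $C[0,1]$. *Ann. Statist.* **31**.

Dombry, C. and Ribatet, M. (2015). Functional regular variations, Pareto processes and peaks over threshold. *Stat. Interface* **8**.

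Einmahl, J. H. J., de Haan, L. and Piterbarg, V. I. (2001). Nonparametric estimation of the spectral measure of an extreme value distribution. *Ann. Statist.* **29**.

Einmahl, J. H. J. and Lin, T. (2006). Asymptotic normality of extreme value estimators on $C[0,1]$. *Ann. Statist.* **34**.

Einmahl, J. H. J. and Segers, J. (2009). Maximum empirical likelihood estimation of the spectral measure of an extreme-value distribution. *Ann. Statist.* **37**.

Einmahl, J. H. J. and Segers, J. (2021). Empirical tail copulas for functional data. *Ann. Statist.* **49**. arXiv:2001.11408.

Ferreira, A., de Haan, L. and Zhou, C. (2012). Exceedance probability of the integral of a stochastic process. *J. Multivariate Anal.* **105**.

Klein, T. and Rio, E. (2005). Concentration around the mean for maxima of empirical processes. *Ann. Probab.* **33**.

Koch, E. (2017). Spatial risk measures and applications to max-stable processes. *Extremes* **20**.

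Kuelbs, J., Kurtz, T. and Zinn, J. (2013). A CLT for empirical processes involving time-dependent data. *Ann. Probab.* **41**.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer.

Muirhead, S., Rivera, A. and Vanneuville, H. (2023). The phase transition for planar Gaussian percolation models without FKG. *Ann. Probab.* **51**.

Radulović, D., Wegkamp, M. and Zhao, Y. (2017). Weak convergence of empirical copula processes indexed by functions. *Bernoulli* **23**.

Russo, L. (1981). On the critical percolation probabilities. *Z. Wahrsch. Verw. Gebiete* **56**.

Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. *Bernoulli* **18**.

Strassen, V. (1965). The existence of probability measures with given marginals. *Ann. Math. Statist.* **36**.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

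Wu, C. F. J. (1990). On the asymptotic properties of the jackknife histogram. *Ann. Statist.* **18**.
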